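\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\HH}{\mathcal H}

\title{A converse to Rankin's theorem for two-generator Cayley digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha,\beta$ generate a finite group $G$, and let $k$ be the order of
$\rho=\beta\alpha^{-1}$. Rankin proved in 1948 that $\Cay(G,\{\alpha,\beta\})$
has no directed Hamiltonian cycle if $k$ is odd and $\la\alpha\ra$ has even
index. We prove that this is the only obstruction, for every $G$ and every $k$,
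provided that $\alpha$ has order at least $(k\log|G|)^C$ modulo each subgroup of
$\la\alpha\ra$ normalized by a nonidentity power of $\rho$. Here $C$ is an
absolute constant. Under the same hypothesis a directed Hamiltonian path always
exists.
\bigskip

\noindent{\bf Key words:} Cayley digraph; Hamiltonian cycle; Rankin's theorem;
Loose hypertree; Local lemma
\end{abstract}

\section{Introduction}

Let $G$ be a finite group generated by two distinct elements $\alpha$ and
$\beta$. The Cayley digraph $\Cay(G,\{\alpha,\beta\})$ has vertex set $G$ and
arcs $g\to g\alpha$ and $g\to g\beta$. Throughout, $\rho=\beta\alpha^{-1}$ and
$k$ is the order of $\rho$.

Rankin \cite{Rankin} asked when such a digraph is Hamiltonian, motivated by
change ringing. He found a parity obstruction (see also \cite{Swan}):
\[
 \text{if $k$ is odd and $|G:\la\alpha\ra|$ is even, there is no directed
 Hamiltonian cycle.}
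\]
The converse is false in general. Trotter and Erd\H{o}s \cite{TE} gave abelian
counterexamples. Milnor (see \cite{Nathanson}) and Morris \cite{Morris} gave
examples without even a Hamiltonian path, and in those of Morris both generators
have arbitrarily large order.

The positive results concern particular groups or generators. Witte
\cite{Witte} settled $p$-groups, and Sawada and Williams \cite{SW} settled the
sigma-tau generators of $S_n$. Isaak \cite{Isaak} showed that Rankin's
obstruction applies to the permutation digraph $P(n,n-2)$, a Cayley digraph of
$A_n$ with $k=3$. Guo, Duan and Xue \cite{GDX} recently proved that this digraph
has a Hamiltonian path, by finding a spanning hyperforest in a hypergraph of
cosets. In the undirected setting, Glover and Maru\v{s}i\v{c} \cite{GM} found
Hamiltonian paths whenever $\beta$ is an involution and $k=3$.

Results that hold in all groups give long cycles or require large degree.
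Connected vertex-transitive digraphs on $N$ vertices have cycles of length
$\Omega(\sqrt N)$ \cite{LMdir}, improving on \cite{BHMSY}, and the undirected
bound is linear \cite{MZ}. Large connected Cayley graphs of degree at least
$N^{1-c}$ are Hamiltonian \cite{BDMP}. We prove an exact result at out-degree
two, which makes no assumption on the isomorphism type of $G$ or on expansion.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d$ be the
least index in $\la\alpha\ra$ of a subgroup that is normalized by a nonidentity
power of $\rho$. If
\[
 d\geq (k\log_2|G|)^C,
\]
then $\Cay(G,\{\alpha,\beta\})$ has a directed Hamiltonian path. It has a
directed Hamiltonian cycle if and only if $k$ is even or $|G:\la\alpha\ra|$ is
odd.
\end{theorem}

In many cases $d$ is simply the order of $\alpha$. This is so when $k$ is prime
and $G$ has no nontrivial cyclic normal subgroup, and also when $\alpha$ has
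prime order and no nonidentity power of $\rho$ normalizes $\la\alpha\ra$. If
$\beta$ is an involution, then $k$ is the order of $\alpha\beta$, and the theorem
confirms Lov\'asz's Hamiltonian path conjecture for the underlying cubic Cayley
graphs. The examples above show that some hypothesis is needed. We do not know
whether the factor $\log_2|G|$ can be removed. Because of this factor the theorem
does not cover generators of very small order, and in particular it does not
contain the results of \cite{GDX} or \cite{GM}.

As in \cite{Rankin,GDX}, we start from the cycles of $g\mapsto g\alpha$ and
switch from $\alpha$ to $\beta$ on cosets of $\la\rho\ra$. We do not look for a
spanning hyperforest. We first build $k$ disjoint hypertrees, the
\emph{carriers}, which run side by side past a sequence of unswitched cosets.
The other elements of these cosets are the \emph{ports}. Any cycle through a
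port can later be spliced into the carriers. We then switch cosets at random
outside the carriers, and use the local lemma to make every cycle pass through a
port. Splicing permutes the carriers, and a few final switches correct this
permutation up to its sign.

Reserving a flexible structure that repairs an uncontrolled pairing is an idea
from the absorption method, as in the sorting networks of \cite{DMMPS}. Li and
Methuku \cite{LMund} join random short paths in vertex-transitive graphs. Our
Lemma~\ref{lem:couple} is the entropy argument of \cite{KV,BDKY}, and
Lemma~\ref{lem:detour} adapts Janzer's count of degenerate closed walks
\cite{Janzer}.

Section~2 defines the coset hypergraph and lists the tools we quote. Section~3
describes switching and shows how to join nearby vertices of the hypergraph by
random hypertrees. Section~4 builds the carriers, covers the rest of the group,
and gives applications.

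\section{Preliminaries}

Put $N=|G|$, let $m$ be the order of $\alpha$, and put $n=N/m$. We assume $d>1$.
Then $\la\alpha\ra\cap\la\rho\ra=\{1\}$, because an element of $\la\alpha\ra$
normalizes $\la\alpha\ra$.

\begin{definition}
The coset hypergraph $\HH$ has the cosets $g\la\alpha\ra$ as vertices and the
cosets $g\la\rho\ra$ as hyperedges. A vertex lies in a hyperedge if the two
cosets intersect. We call the vertices \emph{tracks}, to distinguish them from
the elements of $G$.
\end{definition}

There are $n$ tracks. Every hyperedge contains $k$ tracks, every track lies in
$m$ hyperedges, and each incidence corresponds to one element of $G$. Since
$\alpha$ and $\rho$ generate $G$, the hypergraph is connected. Left
multiplication acts on $\HH$ by automorphisms. It is transitive on the tracks,
and for each $i$ it is transitive on the pairs
$(g\la\alpha\ra,g\rho^i\la\alpha\ra)$. When we say that two hyperedges meet or
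are disjoint, we refer to their sets of tracks.

\begin{lemma}\label{lem:codeg}
Let $v,w$ be tracks and $1\leq i<k$. At most $m/d$ elements $g\in v$ satisfy
$g\rho^i\in w$. Hence two distinct tracks lie in at most $km/d$ common
hyperedges.
\end{lemma}

\begin{proof}
If $g$ and $g\alpha^j$ are two such elements, then $\alpha^j$ lies in
$K=\la\alpha\ra\cap\rho^i\la\alpha\ra\rho^{-i}$. The groups $K$ and
$\rho^{-i}K\rho^i$ are subgroups of the cyclic group $\la\alpha\ra$ of the same
order, so they coincide. Thus $|K|\leq m/d$.
\end{proof}

A \emph{step} is a triple $(v,e,v')$, where $v,v'$ are distinct tracks of the
hyperedge $e$. Walks and distances in $\HH$ are defined by steps. A \emph{loose
hypertree} is a subhypergraph whose incidence graph is a tree. A walk is a
\emph{loose path} if consecutive hyperedges share exactly one track and all other
pairs are disjoint. The hyperedges of a loose path form a loose hypertree, and
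the tracks \emph{on} a walk are all tracks of its hyperedges.

The \emph{random walk} on $\HH$ chooses a uniform $g$ in the current track and a
uniform $i\in\{1,\ldots,k-1\}$, and moves through $g\la\rho\ra$ to
$g\rho^i\la\alpha\ra$. Every step has probability $1/(m(k-1))$, so the transition
matrix $P$ is symmetric and $G$-invariant. By Lemma~\ref{lem:codeg}, its entries
are at most $1/d$, and the hyperedge of a step contains a given track other than
the current one with probability at most $k/d$.

We quote the following results. The first is the usual Chernoff bound, whose
exponential-moment proof covers the adapted case in (a).

\begin{lemma}\label{lem:chernoff}
Let $X_1,X_2,\ldots$ be finitely many random variables with values in $[0,b]$.
\begin{enumerate}
\item[(a)] If $\sum_j\mathbb E[X_j\mid\mathcal F_{j-1}]\leq\nu$ always holds, for
a filtration $(\mathcal F_j)$ to which the $X_j$ are adapted, then
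$\Pr(\sum_jX_j\geq2\nu)\leq e^{-\nu/(3b)}$.
\item[(b)] If the $X_j$ are independent and their sum has mean $\nu$, then
$\Pr(\sum_jX_j\leq\nu/2)\leq e^{-\nu/(8b)}$.
\end{enumerate}
\end{lemma}

The next is the lopsided local lemma \cite{ES}, \cite[Section~6]{MT}, with each
event given twice its probability as its weight.

\begin{lemma}\label{lem:lll}
Consider finitely many events, each of which prescribes the values of some
independent $0$--$1$ variables. Say that two events \emph{conflict} if they
prescribe different values for some variable. Suppose that every event has
probability at most $1/4$, and that the probabilities of the events conflicting
with it sum to at most $1/4$. Then with positive probability no event occurs.
\end{lemma}

\begin{lemma}\label{lem:quoted}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm(Sekanina \cite{Sekanina})} The vertices of a finite connected
graph can be ordered so that consecutive vertices are at distance at most $3$.
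\item[(b)] {\rm(see Bertram \cite{Bertram})} Every even permutation in $S_k$ is a
product of two $k$-cycles.
\end{enumerate}
\end{lemma}

\section{Cycle covers and loose hypertrees}

For a set $T$ of hyperedges, define
\[
 s_T(g)=\begin{cases}
 g\beta=g\rho\alpha,& g\la\rho\ra\in T,\\
 g\alpha,& g\la\rho\ra\notin T.
 \end{cases}
\]
The cycles of $s_\emptyset$ are the tracks. Adding a hyperedge to $T$ is called
\emph{switching} it.

\begin{lemma}\label{lem:switch}
The cycle covers of $\Cay(G,\{\alpha,\beta\})$ are exactly the maps $s_T$.
Switching the hyperedges of a loose hypertree merges its tracks into one cycle.
If $k$ is odd, the number of cycles of every cycle cover is congruent to $n$
modulo $2$.
\end{lemma}

\begin{proof}
In a cycle cover, if $g$ uses its $\beta$-arc, then $g\rho$ cannot use its
$\alpha$-arc, since the two arcs have the same head. So the choice is constant on
each coset of $\la\rho\ra$.

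For $R\notin T$ we have $s_{T\cup\{R\}}(g)=s_T(g\rho)$ when $g\in R$, and the
other successors do not change. Thus switching $R$ composes $s_T$ with a
$k$-cycle, and every $s_T$ is a permutation. If the elements of $R$ lie on $k$
different cycles, these cycles merge. This happens at every switch in a loose
hypertree. If $k$ is odd, a switch preserves the sign of $s_T$, and hence the
parity of its number of cycles.
\end{proof}

The last assertion is Rankin's theorem. We can now state what remains to be
proved.

\begin{proposition}\label{prop:reduction}
Suppose that there is a cycle cover with at most two cycles, and with exactly
one if $k$ is even. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
If there are two cycles, strong connectivity gives an arc $g\to g'$ from the
first to the second. Traverse the first cycle ending at $g$, and then the second
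starting at $g'$. This is a Hamiltonian path. The statement about Hamiltonian
cycles follows from Lemma~\ref{lem:switch}.
\end{proof}

If $k=2$, then $\HH$ is a connected multigraph, and switching a spanning tree
gives a Hamiltonian cycle. From now on we put $L=k\lceil\log_2N\rceil$ and assume
that
\begin{equation}\label{eq:standing}
 k\geq3,\qquad d\geq L^{200},\qquad N\text{ is sufficiently large}.
\end{equation}
For large $C$ the last two conditions follow from the hypothesis of
Theorem~\ref{thm:main}, because $N\geq m\geq d\geq2^C$. Note that $L/k$ is large.
The symbol $o(1)$ denotes a quantity that tends to zero as $N\to\infty$,
uniformly under \eqref{eq:standing}.

\begin{lemma}\label{lem:couple}
There is an integer $t$ with $1\leq t\leq L^2$ such that, for all tracks $x,y$ at
distance at most $13$, the distributions $P^t(x,\cdot)$ and $P^t(y,\cdot)$ have
total variation distance at most $1/10$.
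\end{lemma}

\begin{proof}
The entropy $H_t$ of $P^t(v,\cdot)$ does not depend on $v$ and lies in
$[0,\ln n]$. Choose $t\in[1,L^2]$ with $H_{t+1}-H_t\leq(\ln n)/L^2$. Writing
$D_{\rm KL}$ for relative entropy, we have
\[
 H_{t+1}-H_t=\sum_{v'}P(v,v')\,
 D_{\rm KL}\bigl(P^t(v',\cdot)\,\big\|\,P^{t+1}(v,\cdot)\bigr).
\]
For $v=g\la\alpha\ra$ and $v'=g\rho^i\la\alpha\ra$, the relative entropy depends
only on $i$. It is therefore at most $k(\ln n)/L^2\leq1/L$ for every adjacent
pair. By Pinsker's inequality the corresponding total variation distance is at
most $L^{-1/2}$.

If $x$ and $y$ are adjacent, take a third track $v$ in a common hyperedge and
compare both distributions with $P^{t+1}(v,\cdot)$. Their distance is at most
$2L^{-1/2}$. The lemma follows because $26L^{-1/2}\leq1/10$.
\end{proof}

Lemma~\ref{lem:couple} lets two random walks meet, but their union need not be
loose where they meet. The next lemma repairs this.

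\begin{lemma}\label{lem:detour}
For every ordered pair of adjacent tracks $u,z$ there is a random loose path
$D(u,z)$ from $u$ to $z$, with fewer than $2L$ steps, such that each track other
than $u,z$ lies on it with probability at most $L^2/d$. This family of
distributions is $G$-invariant.
\end{lemma}

\begin{proof}
Put $c_j=P^{2j}(v,v)=\frac1n\sum_\lambda\lambda^{2j}$, where $\lambda$ runs over
the eigenvalues of $P$, and put $c=c_L$. The sequence $(c_j)$ is nonincreasing
and log-convex, with $c_0=1$ and $c_j\geq1/n$. Hence
$c_j/c_{j-1}\geq n^{-1/j}$. This ratio is at least $1/2$ for $j\geq L-2$, and at
least $1-1/k$ for $j=L$.

Let $M_j$ be the largest entry of $P^j$. The sequence $(M_j)$ is nonincreasing,
$M_1\leq1/d$, and $M_{2j}=c_j$ by the Cauchy--Schwarz inequality. We claim that
\begin{equation}\label{eq:M}
 M_{2L-2}\leq2c,\qquad
 M_iM_j\leq 8c/d\quad(i,j\geq1,\ i+j=2L-2).
\end{equation}
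The first bound is immediate. If $i=1$, then $M_iM_j\leq c_{L-2}/d$, and the case
$j=1$ is the same. Otherwise put $a=\lfloor i/2\rfloor$ and
$b=\lfloor j/2\rfloor$. Log-convexity gives
$M_iM_j\leq c_ac_b\leq c_1c_{a+b-1}\leq c_{L-3}/d$. This proves \eqref{eq:M}.

Write $u=g\la\alpha\ra$ and $z=g\rho^i\la\alpha\ra$. The nonnegative number
\[
 \bigl\|P^L(u,\cdot)-P^{L-1}(z,\cdot)\bigr\|_2^2=c_L+c_{L-1}-2P^{2L-1}(u,z)
\]
depends only on $i$. Its average over $1\leq i<k$ is
$c_{L-1}-c_L\leq c/(k-1)$, so it is at most $c$ for every $i$. Therefore
\begin{equation}\label{eq:bridge}
 P^{2L-1}(u,z)\geq c/2.
\end{equation}

The \emph{weight} of a walk is the product of the probabilities of its steps.
Choose a walk $B$ from $u$ to $z$ with $2L-1$ steps, with probability
proportional to its weight. Fix a track $w\notin\{u,z\}$. The steps whose
hyperedge contains $w$ have total weight $k$. Thus, for $1<a<2L-1$, the walks
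whose $a$th hyperedge contains $w$ have total weight at most
$kM_{a-1}M_{2L-1-a}\leq8kc/d$. For the first or the last hyperedge the bound is
$(k/d)M_{2L-2}\leq2kc/d$. By \eqref{eq:bridge}, $w$ lies on $B$ with probability
at most $32kL/d$.

It remains to show that $B$ is usually loose. Call a closed walk with $2L$ steps
\emph{flawed} if two cyclically consecutive hyperedges share at least two tracks,
or two hyperedges that are not cyclically consecutive meet. We sum weights over
all starting tracks; such sums are invariant under cyclic shifts. For two fixed
nonconsecutive positions, choose the common track and then the two steps. By
\eqref{eq:M}, the weight is at most $nk^2\cdot8c/d$. For two fixed consecutive
positions, the second hyperedge contains another track of the first with
probability at most $k^2/d$, so the weight is at most $n(k^2/d)M_{2L-2}$. The
flawed closed walks therefore have total weight at most $16L^2k^2nc/d$.

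Let $b_i$ be the total weight of the nonloose walks with $2L-1$ steps from
$g\la\alpha\ra$ to $g\rho^i\la\alpha\ra$; it does not depend on $g$. Closing such
a walk by a step through $g\la\rho\ra$ gives a flawed closed walk. Summing over
$g\in G$ yields $nb_i/(k-1)\leq16L^2k^2nc/d$, so $b_i\leq c/4$. By
\eqref{eq:bridge}, $B$ is loose with probability at least $1/2$. Let $D(u,z)$ be
$B$ conditioned on being loose. The lemma follows because $64kL\leq L^2$.
\end{proof}

For a function on tracks, or on pairs of tracks, a set in an argument denotes
summation over that set.

\begin{theorem}\label{thm:connector}
There is a function $\kappa$ on pairs of tracks, with values in $[0,L^6/d]$, with
$\kappa(x,x)=0$, and with all row and column sums at most $L^6$, such that the
following hold.
\begin{enumerate}
\item[(a)] A uniformly random hyperedge at $x$ contains a given track $w\neq x$
with probability at most $\kappa(x,w)$.
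\item[(b)] Let $x\neq y$ be tracks at distance at most $11$, and let
$I\subseteq x$ and $J\subseteq y$ have at least $m/3$ elements each. Let $Z$ be a
set of tracks containing $x,y$, with $\kappa(x,Z),\kappa(y,Z)\leq1/100$. Then
there is a random loose hypertree with at most $L^3$ tracks such that:
\begin{itemize}
\item its tracks in $Z$ are exactly $x$ and $y$;
\item $x$ and $y$ lie in exactly one of its hyperedges each, and these
incidences are elements of $I$ and $J$, respectively;
\item it contains each track $w\notin Z$ with probability at most
$6\kappa(x,w)+6\kappa(y,w)$.
\end{itemize}
\end{enumerate}
\end{theorem}

We call the hypertree in (b) a \emph{connector}.

\begin{proof}
Let $t$ be as in Lemma~\ref{lem:couple}. Run the random walk from $x$ for $t+1$
steps. For each of its hyperedges and each ordered pair $u,z$ of distinct tracks
of that hyperedge, sample $D(u,z)$ independently. For $w\neq x$, let
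$\kappa(x,w)$ be the probability that $w$ lies on the walk or on one of these
paths. Then (a) holds, and
\[
 \kappa(x,w)\leq(t+1)\frac{2k+k^2L^2}{d}\leq\frac{L^6}{d},\qquad
 \sum_w\kappa(x,w)\leq(t+1)(k+2Lk^3)\leq L^6.
\]
Since $\kappa$ is invariant under a transitive group, its column sums equal its
row sums.

For (b), take a random step from $x$ through a uniform element of $I$, and
independently a random step from $y$ through a uniform element of $J$. The two
tracks reached are at distance at most $13$. Continue from them by random walks
of $t$ steps, coupled so that they end at the same track with probability at
least $9/10$. Let $e_0,\ldots,e_t$ and $f_0,\ldots,f_t$ be the hyperedges of the
two walks. Along each walk sample paths $D(u,z)$ as in the definition of
$\kappa$. The law of each walk, with its paths, is at most three times the law
used in that definition. For the first walk this remains true conditionally on
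$f_0$, and for the second conditionally on $e_0$.

With probability at least $9/10-6/100-o(1)$, all of the following hold.
\begin{enumerate}
\item[(i)] The walks end at the same track.
\item[(ii)] The first walk and its paths avoid $Z\setminus\{x\}$, and the second
walk avoids $Z\setminus\{y\}$.
\item[(iii)] Both walks are loose paths.
\item[(iv)] The hyperedge $e_0$ meets no $f_j$, and $f_0$ meets no $e_j$.
\end{enumerate}
Indeed, (ii) fails with probability at most $3\kappa(x,Z)+3\kappa(y,Z)$. Each
walk violates (iii) with probability at most $3(t+1)^2k^2/d$. The probability
that (ii) holds and (iv) fails is at most $6kL^6/d$.

Suppose that (i)--(iv) hold. Let $e_i$ be the first hyperedge of the first walk
that meets the second walk, and let $f_j$ be the first hyperedge of the second
walk that meets $e_i$. Then $i,j\geq1$. Let $u$ be the track from which the first
walk enters $e_i$, and choose a track $z$ common to $e_i$ and $f_j$. The loose
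paths $e_0,\ldots,e_{i-1}$ and $f_0,\ldots,f_j$ are disjoint, and contain
$u\neq x$ and $z\neq y$, respectively. Given the two walks, the path $D(u,z)$
sampled for $e_i$ contains another track of these two loose paths with
probability at most $2k(t+1)L^2/d=o(1)$. If it does not, the union of the three
paths is a loose hypertree with the first two required properties and at most
$3kL^2\leq L^3$ tracks. The construction succeeds with probability at least
$1/2$, and conditioning on success gives the third property.
\end{proof}

\section{Proof of the main theorem}

Put
\[
 p=L^{-20},\qquad \sigma=\lfloor m/L\rfloor\geq m/(2L).
\]
An \emph{interval} is a set of $\sigma$ consecutive elements of a track. Given a
set $Y$ of tracks, call a hyperedge \emph{free} if none of its tracks is in $Y$.
If $T$ consists of free hyperedges, then $s_T$ permutes the elements of the tracks
outside $Y$. We refer to the resulting cycles as the \emph{outer cycles} of
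$s_T$.

\begin{proposition}\label{prop:network}
There are a set $Y$ of tracks and a set of elements of $G$, called \emph{ports},
with the following properties. The ports lie on distinct tracks outside $Y$,
called \emph{port tracks}, and the hyperedge of a port is not free. Moreover:
\begin{enumerate}
\item[(A)] At every track $v\notin Y$, at least $0.99m$ hyperedges are free and
contain no port track other than possibly $v$.
\item[(B)] For every interval $I$ of a track outside $Y$ and each
$\varepsilon=\pm1$, at least $p\sigma/4$ elements $g\in I$ have a free hyperedge
and have $g\rho^\varepsilon$ on a port track.
\item[(C)] Suppose that $T$ is a set of free hyperedges and every outer cycle of
$s_T$ contains a port. Then there is a cycle cover with at most two cycles, and
with exactly one if $k$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a sparse set of tracks.}
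Put each track into a set $U$ independently with probability $p$. For an interval
$I$ and $\varepsilon=\pm1$, let $I_\varepsilon$ be the set of $g\in I$ with
$g\rho^\varepsilon\la\alpha\ra\in U$. With positive probability,
\begin{equation}\label{eq:U}
 \kappa(v,U)\leq2L^{-14},\qquad \kappa(U,v)\leq2L^{-14},\qquad
 |I_\varepsilon|\geq p\sigma/2
\end{equation}
for all $v$, $I$ and $\varepsilon$. Indeed, by Lemmas~\ref{lem:codeg}
and~\ref{lem:chernoff}, each of these at most $4N$ conditions fails with
probability at most $e^{-pd/(16L)}$. Fix such a set $U$.

If $I$ lies on the track $v$, put $\varphi_{I,\varepsilon}(v)=0$. For $w\neq v$,
let $\varphi_{I,\varepsilon}(w)$ be the proportion of the elements of
$I_\varepsilon$ whose hyperedge contains $w$. Call the functions
$\kappa(v,\cdot)$, $\kappa(\cdot,v)$ and $\varphi_{I,\varepsilon}$ \emph{tests}.
There are at most $4N$ tests. Each has values at most $L^6/(pd)$ and sum at most
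$L^6$.

We shall use the following observation twice. Let $X$ be a set of tracks with
$\kappa(X,w)\leq\theta$ for all $w$, where $\theta\geq p$. Suppose that sets of at
most $L^3$ tracks are chosen one after another. Each choice has one or two
\emph{anchors} in $X$, and each track anchors at most two choices. Suppose that,
given the past, a track $w$ is chosen with probability at most
$6\sum_x\kappa(x,w)$, the sum being over the current anchors. Then with positive
probability the union $A$ of the chosen sets satisfies
\begin{equation}\label{eq:greedy}
 \varphi(A)\leq24\theta L^6\qquad\text{for every test }\varphi.
\end{equation}
To see this, apply Lemma~\ref{lem:chernoff}(a) with $\nu=12\theta L^6$ and
$b=L^9/(pd)$. Each test fails with probability at most $e^{-p^2d/L^3}<1/(4N)$.

In Steps 2 and 3, $Z$ denotes $U$ together with all tracks chosen so far. Every
choice can be made as long as $\kappa(v,Z)\leq1/100$ for all $v$. If this
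condition fails, we make all later choices empty. The bounds obtained from
\eqref{eq:greedy} show that it never fails in the outcome we keep.

\medskip
\emph{Step 2: stations.}
For each $u\in U$ in turn, choose a uniformly random hyperedge at $u$ whose other
tracks avoid $Z$, and add these other tracks to $A_1$. We call these hyperedges
\emph{stations}; they are pairwise disjoint. By Theorem~\ref{thm:connector}(a),
the observation applies with $X=U$ and $\theta=2L^{-14}$. We may therefore assume
that $\varphi(A_1)\leq48L^{-8}$ for every test. In particular,
$\kappa(U\cup A_1,w)\leq L^{-7}$ for all $w$.

By \eqref{eq:U}, every track has a neighbour in $U$. Hence the graph on $U$ that
joins tracks at distance at most $3$ in $\HH$ is connected. By
Lemma~\ref{lem:quoted}(a), we can list $U$ as $u_1,\ldots,u_r$ with consecutive
tracks at distance at most $9$. Also $r\geq pd/(4L)>3k$, by \eqref{eq:U} and
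Lemma~\ref{lem:codeg}. Let $R_j$ be the station at $u_j$.

Call the last $3k$ stations \emph{correcting} and the others \emph{ordinary}. At
an ordinary station $R_j$, let $g_j$ be its element on $u_j$. Declare $g_j$ to be
a port, and give $g_j\rho^i$ the label $i$ for $1\leq i<k$.

Put $\gamma=(1\ 2\ \cdots\ k-1)\in S_k$. For each $a\in\{0,\ldots,k-2\}$ choose
$\tau_a\in S_k$ as follows. If $k$ is even, $\tau_a$ is a $k$-cycle. If $k$ is
odd, $\tau_a$ has one or two cycles, counting fixed points, and has the same sign
as $\gamma^a$. By Lemma~\ref{lem:quoted}(b), $\tau_a\gamma^{-a}$ is a product of
two or three $k$-cycles. Reserve two or three correcting stations for each $a$,
and assign the factors to them in the order in which they are applied. Assign
arbitrary $k$-cycles to the remaining correcting stations. Label the elements of
each correcting station by $1,\ldots,k$ so that $g\mapsto g\rho$ acts on the
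labels as the assigned $k$-cycle.

\medskip
\emph{Step 3: carriers.}
Suppose that $g\in R_j$ and $g'\in R_{j+1}$ have the same label. Their tracks are
at distance at most $11$. Join them by a connector, using
Theorem~\ref{thm:connector}(b) with the current set $Z$ and with
\begin{equation}\label{eq:halves}
 I=\{g\alpha^s:1\leq s<m/2\},\qquad J=\{g'\alpha^{-s}:1\leq s<m/2\}.
\end{equation}
Do this for all such pairs in turn, and let $A_2$ be the set of new tracks. The
observation applies with $X=U\cup A_1$ and $\theta=L^{-7}$, so we may assume that
$\varphi(A_2)\leq24/L$ for every test.

Let $Y$ consist of $A_1\cup A_2$ and the last $3k$ tracks of $U$. The port tracks
are exactly the members of $U\setminus Y$. We have
$\kappa(v,U\cup Y)\leq25/L\leq1/100$, which gives (A) by
Theorem~\ref{thm:connector}(a). We also have
\[
 \varphi_{I,\varepsilon}(Y)\leq\frac{25}{L}+\frac{3kL^6}{pd}\leq\frac12,
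\]
which gives (B) by \eqref{eq:U}.

The connectors belonging to label $i$ form a loose hypertree. These $k$
hypertrees partition $Y$, and no station is one of their hyperedges. Switch all
their hyperedges. By Lemma~\ref{lem:switch} we obtain $k$ cycles, the
\emph{carriers}.

We claim that carrier $i$ passes through the elements labelled $i$ in the order
of their stations. Let these elements be $h_1,\ldots,h_q$, on tracks
$x_1,\ldots,x_q$. Let $C_j$ be the cycle obtained from $x_j$ by switching all
connectors from $x_j$ onwards. We show by descending induction that $C_j$, read
from $h_j$, meets $h_j,\ldots,h_q$ in this order, and does so before reaching any
$h_j\alpha^{-s}$ with $1\leq s<m/2$. This is clear for $j=q$. The connector from
$x_j$ to $x_{j+1}$ changes one successor on $x_j$ and one on $C_{j+1}$. By
\eqref{eq:halves}, the first change is in the half of $x_j$ after $h_j$, and the
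second is in the half of $x_{j+1}$ before $h_{j+1}$. All elements of $C_j$ outside
$x_j$ are inserted at the first of these places. They include $C_{j+1}$ as one
segment, which starts just after the second place. This proves the claim.

\medskip
\emph{Step 4: splicing.}
Let $T$ be as in (C), and switch its hyperedges too. This does not affect the
carriers. Choose one port on each outer cycle and switch the station of that
port. At such a station, a trajectory arriving on carrier $i\leq k-2$ leaves on
carrier $i+1$. A trajectory arriving on carrier $k-1$ goes once around the outer
cycle and leaves on carrier $1$. So the station absorbs the outer cycle and
permutes the carriers by $\gamma$.

Let $a$ be the number of outer cycles modulo $k-1$, and switch the correcting
stations reserved for $a$. All carriers meet their stations in the same order.
Hence a trajectory that starts on carrier $i$ before its first station ends on
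carrier $\tau_a(i)$ after its last station. The cycles of the resulting cover
therefore correspond to the cycles of $\tau_a$. This proves (C).
\end{proof}

Fix $Y$ and the ports as in Proposition~\ref{prop:network}. Choose a random set
$T$ of free hyperedges, each independently, with probability $1/m$ if it contains
a port track and with probability $L/m$ otherwise. The forward and backward
\emph{trajectories} from $h\in G$ are the sequences $s_T(h),s_T^2(h),\ldots$ and
$s_T^{-1}(h),s_T^{-2}(h),\ldots$. A \emph{jump} is a term whose hyperedge is in
$T$. Put $\ell=L^{24}$.

\begin{lemma}\label{lem:escape}
Let $h$ be an element of a free hyperedge $R$, and condition on whether
$R\in T$. The probability that the forward trajectory from $h$ makes $\ell$ jumps
before meeting a port is at most $L^{-100}$. The same holds for the backward
trajectory.
\end{lemma}

\begin{proof}
We expose the forward trajectory in stages. A stage starts at an element $y$ of
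a track $v$. It examines the hyperedges of $y\alpha,y\alpha^2,\ldots,
y\alpha^{m-1}$ until it finds an element $g$ whose hyperedge is in $T$. The next
stage then starts at $g\rho$. The first stage starts at $h\rho$ if $R\in T$, and
at $h$ otherwise. The backward trajectory is exposed in the same way, with
$\alpha^{-1},\rho^{-1}$ in place of $\alpha,\rho$ and with first stage at $h$.
Since (B) holds for both signs, it suffices to treat the forward case. We stop on
meeting a port or after $\ell$ stages.

Let $W$ be the set of tracks of $R$ and of the hyperedges found in earlier
stages, so that $|W|\leq k\ell$. Call a hyperedge at $v$ \emph{old} if it
contains a track of $W\setminus\{v\}$, and \emph{new} otherwise. By
Lemma~\ref{lem:codeg}, the number of old hyperedges is at most
\[
 k^2\ell m/d\leq p\sigma/8.
\]
Call a stage \emph{faulty} if the hyperedge it finds is old, or if $v$ is not a
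port track and it finds no hyperedge.

Suppose that no earlier stage was faulty. Among $R$ and the hyperedges found so
far, only the hyperedge of $y$ contains $v$. Consequently every other hyperedge
at $v$ that has already been examined is outside $T$. The new hyperedges have not
been examined.

The present stage finds an old hyperedge with probability at most
$k^2\ell L/d$. If $v$ is not a port track, then by (A) at least $m/2$ new
hyperedges at $v$ belong to $T$ with probability $L/m$ each. Thus the stage is
faulty with probability at most $k^2\ell L/d+e^{-L/2}$.

If $v$ is a port track, then with probability at least $(1-1/m)^m\geq1/4$ no
unexamined hyperedge at $v$ is in $T$, and the trajectory meets the port. If $v$
is not a port track, apply (B) to the interval following $y$. It contains at
least $p\sigma/8$ elements $g$ such that the hyperedge of $g$ is new and free and
$g\rho$ lies on a port track. The stage finds one of them with probability at
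least
\[
 \frac{p\sigma}{8}\cdot\frac1m\Bigl(1-\frac Lm\Bigr)^{\sigma}\geq\frac{p}{64L}.
\]
In either case a port is met within two stages with probability at least
$p/(256L)\geq L^{-22}$. The probability in the statement is therefore at most
\[
 \ell\bigl(k^2\ell L/d+e^{-L/2}\bigr)+\bigl(1-L^{-22}\bigr)^{\lfloor\ell/2\rfloor}
 \leq L^{-100}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cover}
There is a set $T$ of free hyperedges such that every outer cycle of $s_T$
contains a port.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:lll} to two kinds of events.

An event of the first kind specifies a sequence $g_0,\ldots,g_q$ of elements on
tracks outside $Y$, none of them a port, and specifies which terms are jumps. It
asserts that $g_{i+1}=s_T(g_i)$ for all $i<q$ and that the jumps are as
specified. We require that $g_0$ and $g_q$ be jumps and that there be exactly
$2\ell+1$ jumps, counted with repetition. We keep only events of positive
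probability. After a jump at $g$, the next jump occurs within $m$ steps, at
$g\rho$ at the latest. So such an event prescribes at most $2\ell+1$ hyperedges
to be in $T$ and at most $2\ell m$ to be outside $T$. Its probability is at most
$L/m$.

An event of the second kind specifies a track outside $Y$ that is not a port
track, and asserts that none of its $m$ hyperedges is in $T$. By (A), its
probability is at most $e^{-L/2}$.

An outer cycle without a port gives an event of the first kind if it contains a
jump, by following it repeatedly. Otherwise it gives an event of the second
kind. It therefore suffices to avoid all these events.

Fix a free hyperedge $R$. An event of the first kind that prescribes the state of
$R$ passes through one of the $k$ elements $h\in R$. For given $T$ and $h$, at most
$2\ell+1$ occurring events pass through $h$. Indeed, such an event is determined
by $g_0$, which is $h$ or one of the first $2\ell$ jumps of the backward
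trajectory from $h$. If there is any such event, then one of the two trajectories
from $h$ makes $\ell$ jumps before meeting a port.

By Lemma~\ref{lem:escape}, the events of the first kind that prescribe a given
state of $R$ thus have total probability at most $6k\ell L^{-100}$ times the
probability of that state. So the events prescribing $R\in T$, and those
prescribing $R\notin T$, have total probability at most
\[
 w_1=6k\ell L^{-99}/m\qquad\text{and}\qquad w_0=6k\ell L^{-100}+ke^{-L/2},
\]
respectively. The events that conflict with any given event have total
probability at most $(2\ell+1)w_0+2\ell m\,w_1\leq1/4$. Lemma~\ref{lem:lll}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=2$ was settled after Proposition~\ref{prop:reduction}. For $k\geq3$,
choose $C$ so large that \eqref{eq:standing} holds. Proposition~\ref{prop:cover}
supplies the set $T$ required in Proposition~\ref{prop:network}(C), and
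Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

We end with two applications.

\begin{corollary}\label{cor:simple}
Suppose that $k$ is prime and $G$ has no nontrivial cyclic normal subgroup. If
$\alpha$ has order at least $(k\log_2|G|)^C$, then the conclusions of
Theorem~\ref{thm:main} hold. In particular, they hold if $G$ is $A_r$ or $S_r$
with $r\geq5$, the order of $\beta\alpha^{-1}$ is prime, and $\alpha$ has order at
least $r^{3C}$.
\end{corollary}

\begin{proof}
A subgroup of $\la\alpha\ra$ normalized by a nonidentity power of $\rho$ is
normalized by both $\rho$ and $\alpha$. It is therefore trivial, and $d$ is the
order of $\alpha$. For $A_r$ and $S_r$ we have $k\leq r$ and $\log_2|G|\leq r^2$.
\end{proof}

By the theorem of Erd\H{o}s and Tur\'an \cite{ET}, almost all permutations of
degree $r$ have order at least $r^{3C}$.

\begin{corollary}\label{cor:psl}
Let $q$ be a sufficiently large prime, and let $\alpha\in\mathrm{PSL}_2(q)$ have
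order $q$. Let $\rho$ be any element of order $k\leq q^{1/(2C)}$ that does not
normalize $\la\alpha\ra$. Then $\Cay(\mathrm{PSL}_2(q),\{\alpha,\rho\alpha\})$ has
a directed Hamiltonian path, and it has a directed Hamiltonian cycle if and only
if $k$ is even.
\end{corollary}

\begin{proof}
Two distinct Sylow $q$-subgroups generate $\mathrm{PSL}_2(q)$, so $\alpha$ and
$\rho$ generate it. The normalizer of $\la\alpha\ra$ is the stabilizer of a point
of the projective line. Since $1<k<q$, the element $\rho$ has two fixed points
over $\mathbb F_{q^2}$, and its nonidentity powers have the same fixed points.
None of these powers normalizes $\la\alpha\ra$, so $d=q$ and
Theorem~\ref{thm:main} applies. The index of $\la\alpha\ra$ is $(q^2-1)/2$, which
is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDMP}
B. Bedert, N. Dragani\'c, A. M\"uyesser, M. Pavez-Sign\'e,
The Lov\'asz conjecture holds for moderately dense Cayley graphs,
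arXiv:2603.08675 (2026).

\bibitem{BDKY}
I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin,
Disorder, entropy and harmonic functions,
\emph{Ann. Probab.} 43 (2015) 2332--2373.

\bibitem{Bertram}
E. Bertram,
Even permutations as a product of two conjugate cycles,
\emph{J. Combin. Theory Ser. A} 12 (1972) 368--380.

\bibitem{BHMSY}
M. Buci\'c, K. Hendrey, B. Mohar, R. Steiner, L. Yepremyan,
Long cycles in vertex transitive digraphs,
arXiv:2602.16333 (2026).

\bibitem{DMMPS}
N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy, B. Sudakov,
Hamiltonicity of expanders: optimal bounds and applications,
arXiv:2402.06603 (2024).

\bibitem{ES}
P. Erd\H{o}s, J. Spencer,
Lopsided Lov\'asz local lemma and Latin transversals,
\emph{Discrete Appl. Math.} 30 (1991) 151--154.

\bibitem{ET}
P. Erd\H{o}s, P. Tur\'an,
On some problems of a statistical group-theory. I,
\emph{Z. Wahrsch. Verw. Gebiete} 4 (1965) 175--186.

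\bibitem{GM}
H. Glover, D. Maru\v{s}i\v{c},
Hamiltonicity of cubic Cayley graphs,
\emph{J. Eur. Math. Soc.} 9 (2007) 775--787.

\bibitem{GDX}
J. Guo, M. Duan, J. Xue,
Hamiltonian paths in the permutation digraphs $P(n,n-2)$,
arXiv:2608.15287 (2026).

\bibitem{Isaak}
G. Isaak,
Hamiltonicity of digraphs for universal cycles of permutations,
\emph{European J. Combin.} 27 (2006) 801--805.

\bibitem{Janzer}
O. Janzer,
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles,
\emph{Israel J. Math.} 253 (2023) 813--840.

\bibitem{KV}
V.A. Kaimanovich, A.M. Vershik,
Random walks on discrete groups: boundary and entropy,
\emph{Ann. Probab.} 11 (1983) 457--490.

\bibitem{LMdir}
B. Li, A. Methuku,
Long directed cycles in vertex-transitive digraphs,
arXiv:2607.05807 (2026).

\bibitem{LMund}
B. Li, A. Methuku,
A nearly linear bound for the Lov\'asz conjecture,
arXiv:2609.38135 (2026).

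\bibitem{MZ}
J. Ma, Z. Zhao,
Linear circumference in vertex-transitive graphs,
arXiv:2610.02053 (2026).

\bibitem{Morris}
D.W. Morris,
On Cayley digraphs that do not have hamiltonian paths,
\emph{Int. J. Comb.} (2013), Article 725809.

\bibitem{MT}
R.A. Moser, G. Tardos,
A constructive proof of the general Lov\'asz local lemma,
\emph{J. ACM} 57 (2010), Article 11.

\bibitem{Nathanson}
M.B. Nathanson,
Partial products in finite groups,
\emph{Discrete Math.} 15 (1976) 201--203.

\bibitem{Rankin}
R.A. Rankin,
A campanological problem in group theory,
\emph{Proc. Cambridge Philos. Soc.} 44 (1948) 17--25.

\bibitem{SW}
J. Sawada, A. Williams,
Solving the sigma-tau problem,
\emph{ACM Trans. Algorithms} 16 (2020), Article 11.

\bibitem{Sekanina}
M. Sekanina,
On an ordering of the set of vertices of a connected graph,
\emph{Publ. Fac. Sci. Univ. Brno} 412 (1960) 137--142.

\bibitem{Swan}
R.G. Swan,
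A simple proof of Rankin's campanological theorem,
\emph{Amer. Math. Monthly} 106 (1999) 159--161.

\bibitem{TE}
W.T. Trotter, P. Erd\H{o}s,
When the Cartesian product of directed cycles is Hamiltonian,
\emph{J. Graph Theory} 2 (1978) 137--142.

\bibitem{Witte}
D. Witte,
Cayley digraphs of prime-power order are hamiltonian,
\emph{J. Combin. Theory Ser. B} 40 (1986) 107--112.

\end{thebibliography}
\end{document}
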